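\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Shape}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[A short proof of completeness on the space of surfaces]{A short proof of completeness for invariant Sobolev metrics on the space of surfaces}
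\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bauer, Maor, and Wirth that curvature-weighted Sobolev metrics of order $k\geq3$ on immersed surfaces are complete and admit minimizing geodesics, both before and after dividing by reparametrizations.

The proof rests on two inequalities. The first bounds the gradient of a deformation and follows from integration by parts against two explicit functions. The second compares the invariant norm with a fixed $H^k$-norm, at a cost that is only linear in the $H^k$-norm of the immersion. Neither the Michael--Simon inequality nor any evolution equation for the curvature is needed, and all orders $k$ are treated at once.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In shape analysis, curves and surfaces are compared by means of Riemannian metrics on spaces of immersions that do not depend on the parametrization, see~\cite{Younes,Overview}. For such a comparison to be well posed, one wants the space to be complete and the distance to be attained. These are separate questions, because the Hopf--Rinow theorem fails in infinite dimensions~\cite{Atkin}.

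Mumford conjectured that Sobolev metrics of high enough order are geodesically complete (see~\cite{BMW} for the history). For plane curves this was proved by Bruveris, Michor, and Mumford~\cite{BMM}. Metric completeness and minimizing geodesics followed in~\cite{Bruveris,NPV}, manifold-valued curves in~\cite{BMaM}, and fractional orders in~\cite{BHM}. The step from curves to surfaces was taken by Bauer, Maor, and Wirth~\cite{BMW}, for metrics weighted by the mean curvature. To our knowledge theirs is the only proof so far. The purpose of this article is to give a simpler one.

\subsection{Contributions of the article}
Fix a closed oriented surface $M$ and integers $d,k\geq3$. For $k\le l\le\infty$ let $\Imm^l=\Imm^l(M,\bR^d)$ be the open set of immersions in $H^l=H^l(M,\bR^d)$, where $H^\infty=C^\infty$. An immersion $f$ induces a metric $g$ with tensor norms $|\cdot|$, a connection $\nabla$, an area element $\vol$, and a mean curvature vector $\cH$. The Riemannian metric of~\cite{BMW} is
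\begin{equation}\label{eq:metric}
G^k_f(h,h)=\|h\|_f^2=\int_M |h|^2+|\cH|^4\bigl(|\nabla h|^2+|\nabla^2h|^2\bigr)+|\nabla^kh|^2\,\vol .
\end{equation}
Its geodesic distance is denoted by $\dist_G$ and is infinite between different components. The group $\Diff^k$ of orientation-preserving $H^k$-diffeomorphisms of $M$ acts by isometries, so the shape space $\Shape^k=\Imm^k/\Diff^k$ carries the quotient distance
\begin{equation}\label{eq:quotient}
\dist([f_1],[f_2])=\inf_{\varphi\in\Diff^k}\dist_G(f_1,f_2\circ\varphi).
\end{equation}
We prove all six assertions of~\cite[Theorem 1.1]{BMW}.

\begin{theorem}[Completeness of the Space of Surfaces; Bauer--Maor--Wirth]\label{thm:main}
For all $d,k\geq3$ the metric $G^k$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{m:a} {\bf Metric Completeness:} $(\Imm^k,\dist_G)$ is complete.
\item\label{m:b} {\bf Geodesic Completeness:} For each integer $l\geq k$ and for $l=\infty$, the geodesics of $(\Imm^l,G^k)$ exist for all initial data and all times.
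\item\label{m:c} {\bf Minimizing Geodesics:} Any two points of a connected component of $\Imm^k$ are joined by a minimizing geodesic.
\item\label{m:d} {\bf Completeness of Shape Space:} $(\Shape^k,\dist)$ is a complete metric space.
\item\label{m:e} {\bf Optimal Reparametrizations:} The infimum in~\eqref{eq:quotient} is attained whenever $[f_1]$ and $[f_2]$ belong to one connected component of $\Shape^k$.
\item\label{m:f} {\bf Geodesics in Shape Space:} Any two such shapes are joined by a minimizing geodesic of the metric space $(\Shape^k,\dist)$.
\end{enumerate}
\end{theorem}

As in~\cite{BMM,Bruveris,BMW}, the main task is to compare $\|\cdot\|_f$ with a fixed $H^k$-norm, uniformly on metric balls. In~\cite{BMW} this starts from the Michael--Simon inequality~\cite{MS}, an embedding theorem of Kuwert and Sch\"atzle~\cite{KS2}, and an interpolation theorem of Hamilton~\cite{Hamilton}. A chain of Gronwall arguments then bounds the area, the surface metric, the second fundamental form, the Christoffel symbols, and the derivatives of the last two up to order $k-2$, with different estimates for $k=3$ and $k>3$. We replace this by two inequalities:
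\begin{align}
\|\nabla h\|_{L^\infty(g)}&\leq C_k\|h\|_f,\label{eq:gradient}\\
\|h\|_{H^k}&\leq C\bigl(1+\|f\|_{H^k}\bigr)\|h\|_f.\label{eq:tame}
\end{align}

In~\eqref{eq:gradient} the constant depends only on $k$. We obtain it directly from the Laplacians of $r$ and $\log r$, where $r$ is a smoothed Euclidean distance. These test functions come from Simon's monotonicity identity~\cite{Simon} and from his proof of the Sobolev inequality on surfaces, presented in~\cite{Topping}.

In~\eqref{eq:tame} the constant depends only on upper and lower bounds for $g$, which~\eqref{eq:gradient} provides on every metric ball. The point is that the right-hand side is \emph{linear} in $\|f\|_{H^k}$. Taking for $h$ the velocity of a path, one sees that $\log(1+\|f\|_{H^k})$ changes by at most a multiple of the length. This bounds all derivatives of $f$ up to order $k$ in one step. Inequality~\eqref{eq:tame} is a tame estimate of Moser's type~\cite{Moser}, and we use it as such estimates are used in continuation criteria for fluid equations~\cite{BKM}.

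The rest follows from one compactness statement, a form of the direct method of \cite{Bruveris} and~\cite[Theorem 2.1]{BMW}. For the shape space we observe that invariance turns the comparison of norms into an $H^k$-bound on the reparametrizations themselves. This removes the Hausdorff property of shape spaces, including those of fractional order, from the list of prerequisites. Apart from elementary functional analysis and differential geometry, we use only the three classical facts stated in Section~\ref{sec:facts}.

\subsection{Open Questions}
The same proof works with the single weighted term $|\cH|^2|\nabla h|^2$ in~\eqref{eq:metric}, see Remark~\ref{rem:weights}. We do not settle the question from~\cite{BMW} whether the weights can be dropped entirely. By our argument it would suffice to prove~\eqref{eq:gradient} for the unweighted metric, with a constant that may depend on the metric ball.

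\subsection{Structure of the Article}
Section~\ref{sec:abstract} contains the compactness statement. Section~\ref{sec:spaces} fixes notation and expresses $G^k$ in coordinates. Inequalities~\eqref{eq:gradient} and~\eqref{eq:tame} are proved in Sections~\ref{sec:sobolev} and~\ref{sec:bounds}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:completeness}.

\section{Compactness for Strong Riemannian Metrics}\label{sec:abstract}
Let $V,Y$ be separable Hilbert spaces, let $\cM\subset V$ be open, and let $A:\cM\to L(V,Y)$ be a smooth family of injective operators. We consider the Riemannian metric
\[
G_x(h,h)=\|h\|_x^2=\|A_xh\|_Y^2.
\]
A \emph{path} is a map $\gamma\in H^1((0,1),V)\subset C^0([0,1],V)$ with $\gamma([0,1])\subset\cM$. Its length is $\int_0^1\|\dot\gamma\|_\gamma\,dt$ and its energy is $E(\gamma)=\int_0^1\|\dot\gamma\|_\gamma^2\,dt$. As usual, $\dist_G$ is the infimum of the length, or equivalently of $\sqrt E$, over connecting paths. It is finite on each connected component, since polygonal paths have finite length.

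\begin{theorem}[Compactness and Completeness]\label{thm:abstract}
Assume the following.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} If $x_n\wto x$ and $h_n\wto h$ weakly in $V$, with $x_n,x\in\cM$, then $A_{x_n}h_n\wto A_xh$.
\item\label{B} For every metric ball $B$, weak limits of sequences in $B$ belong to $\cM$, and there is $C>0$ with $C^{-1}\|h\|_V\leq\|h\|_x\leq C\|h\|_V$ for all $x\in B$ and $h\in V$.
\end{enumerate}
Then:
\begin{enumerate}[label=(\roman*)]
\item\label{compact} If $\dist_G(x_0,x_n)\to\delta<\infty$, then a subsequence of $(x_n)$ converges weakly to a point of $\cM$ that is joined to $x_0$ by a path of energy at most $\delta^2$.
\item\label{complete} $(\cM,G)$ is metrically and geodesically complete, and any two points of a component are joined by a minimizing geodesic.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Compactness.} First, if $x_n\wto x$ within $\cM$ and $y\in Y$, then $z_n=A_{x_n}^*y-A_x^*y$ tends to zero strongly. Indeed, \ref{A} with constant $h_n$ gives $z_n\wto0$, and then \ref{A} with $h_n=z_n$ gives $\|z_n\|_V^2=\langle y,A_{x_n}z_n-A_xz_n\rangle\to0$.

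In the situation of~\ref{compact}, take paths $\gamma_n$ from $x_0$ to $x_n$ with $E(\gamma_n)\to\delta^2$. They lie in one metric ball, so by~\ref{B} they are bounded in $H^1((0,1),V)$. Pass to a subsequence with weak limit $\gamma$. Then $\gamma_n(t)\wto\gamma(t)$ for every $t$, and $\gamma$ is a path in $\cM$ by~\ref{B}. Put $y=A_\gamma\dot\gamma\in L^2((0,1),Y)$. The first paragraph and dominated convergence give $A_{\gamma_n}^*y\to A_\gamma^*y$ in $L^2((0,1),V)$. Hence
\[
E(\gamma)=\lim_{n\to\infty}\int_0^1\langle\dot\gamma_n,A_{\gamma_n}^*y\rangle\,dt
=\lim_{n\to\infty}\int_0^1\langle A_{\gamma_n}\dot\gamma_n,y\rangle\,dt\leq\delta\sqrt{E(\gamma)},
\]
which proves~\ref{compact}.

\noindent\textbf{Minimizing geodesics.} For a constant sequence, \ref{compact} yields an energy-minimizing path between any two points at finite distance. In particular $\dist_G$ separates points. A minimizer is a weak solution of the geodesic equation
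\begin{equation}\label{eq:geodesic}
\pl_t\bigl(G_\gamma(\dot\gamma,v)\bigr)=\tfrac12(D_vG)_\gamma(\dot\gamma,\dot\gamma)\qquad\text{for all }v\in V.
\end{equation}
By~\ref{B}, each $G_x:V\to V^*$ is invertible. Integrating~\eqref{eq:geodesic} in $t$ therefore shows that $\dot\gamma$ is continuous, and by iteration that $\gamma$ is smooth.

\noindent\textbf{Metric completeness.} By~\ref{compact}, a Cauchy sequence $(x_n)$ has a subsequence with a weak limit $x\in\cM$. Apply~\ref{compact} to this subsequence with base point $x_m$. This gives $\dist_G(x_m,x)\leq\lim_n\dist_G(x_m,x_n)$, which tends to zero as $m\to\infty$.

\noindent\textbf{Geodesic completeness.} Equation~\eqref{eq:geodesic} is an ordinary differential equation $\ddot\gamma=Q_\gamma(\dot\gamma,\dot\gamma)$, with a bounded bilinear map $Q_x$ that depends smoothly on $x$. A solution on $[0,T)$, $T<\infty$, has constant speed and thus stays in a metric ball. By~\ref{B}, $\dot\gamma$ is bounded in $V$ and $\gamma(t)$ converges in $V$ to a point of $\cM$ as $t\to T$. Then $\ddot\gamma$ is bounded, so $\dot\gamma(t)$ converges too, and the solution extends beyond $T$.
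\end{proof}

\section{Spaces of Immersions in Coordinates}\label{sec:spaces}
\subsection{Notation and Classical Facts}\label{sec:facts}
Fix finitely many closed coordinate discs $\Omega$ whose interiors cover $M$. We write $\pl^jh$ for the partial derivatives of order $j$ in these coordinates, and use the Hilbert norm
\[
\|h\|_{H^k}^2=\sum_\Omega\|h\|_{L^2(\Omega)}^2+\|\pl^kh\|_{L^2(\Omega)}^2 .
\]
Norms labelled by $\Omega$ are Euclidean, whereas $L^p(g)$ refers to $g$ and $\vol$. For an immersion $f$, the Jacobian matrices $\pl f$ take values in the open set $\cU$ of injective $d\times2$ matrices.

We use the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \emph{Rellich--Kondrachov}~\cite{AF}. For $k\geq3$, the space $H^k(\Omega)$ embeds compactly in $C^1(\Omega)$ and in $W^{k-1,p}(\Omega)$ for every $p<\infty$.
\item\label{F2} \emph{Gagliardo--Nirenberg}~\cite{Nirenberg}. For $m\geq2$, $0\leq i\leq m$ and $v\in H^m(\Omega)$,
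\[
\|\pl^iv\|_{L^{2m/i}(\Omega)}\leq C\|v\|_{L^\infty(\Omega)}^{1-i/m}\|v\|_{H^m(\Omega)}^{i/m}.
\]
\item\label{F3} \emph{Composition}~\cite[Theorem 1.2]{IKT}. The orientation-preserving $C^1$-diffeomorphisms of class $H^k$ form a group $\Diff^k$, which is open in $H^k(M,M)$. For $m\geq0$, composition $H^{k+m}\times\Diff^k\to H^k$ is of class $C^m$.
\end{enumerate}
The orientation matters only for the definition of $\Diff^k$. For nonorientable $M$ one drops that condition and obtains~\ref{F3} from the orientation cover.

\subsection{The Metric in Coordinates}
On each disc, $g_{ab}=\pl_af\cdot\pl_bf$ and its inverse are smooth functions of $\pl f\in\cU$. Moreover,
\[
\Gamma_{ab}^c=g^{ce}\,\pl_ef\cdot\pl_a\pl_bf,\qquad
\cH=g^{ab}\bigl(\pl_a\pl_bf-\Gamma_{ab}^c\pl_cf\bigr).
\]
So the components of $\Gamma$ and $\cH$ are sums of terms $\alpha(\pl f)\,\pl^2f$ with $\alpha\in C^\infty(\cU)$. Here and below, each factor of such a product stands for one scalar component.

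For $1\leq j\leq k$, each component of $\nabla^jh-\pl^jh$ is a finite sum of terms
\begin{equation}\label{eq:terms}
\begin{gathered}
\alpha(\pl f)\;\pl^{i_0+1}h\;\pl^{i_1+1}f\cdots\pl^{i_q+1}f,\\
\alpha\in C^\infty(\cU),\qquad i_0\geq0,\qquad q,i_1,\dots,i_q\geq1,\qquad i_0+\dots+i_q=j-1.
\end{gathered}
\end{equation}
For $j=1$ the sum is empty. To pass from $\nabla^jh$ to $\nabla^{j+1}h$ one differentiates or multiplies by $\Gamma$. This either raises one index by one or creates a new factor $\pl^2f$, so the claim follows by induction. It is enough to compute with smooth $f$ and $h$, since the next proof shows that all terms depend continuously in $L^2$ on $(f,h)\in\Imm^k\times H^k$.

\begin{lemma}[Smoothness and Weak Continuity]\label{lem:structure}
We have $\|h\|_f=\|A_fh\|_Y$ for a separable Hilbert space $Y$ and a smooth map $A:\Imm^k\to L(H^k,Y)$ that satisfies~\ref{A}. The norm of $A_f$ stays bounded as long as $\|f\|_{H^k}$ is bounded and $\pl f$ takes values in a fixed compact subset of $\cU$. The metric $G^k$ is $\Diff^k$-invariant.
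\end{lemma}

\begin{proof}
Let $(\chi_\Omega)$ be a partition of unity subordinate to the discs. On each disc, list the components of
\[
h,\qquad|\cH|^2\nabla h,\qquad|\cH|^2\nabla^2h,\qquad\nabla^kh
\]
in the $g$-orthonormal frame obtained from $\pl_1,\pl_2$ by the Gram--Schmidt process, and multiply them by $\chi_\Omega^{1/2}(\det g)^{1/4}$. This defines $A_fh$, with $Y$ a finite product of spaces $L^2(\Omega)$.

By~\eqref{eq:terms} and $k\geq3$, each entry is a finite sum of terms $\chi_\Omega^{1/2}\alpha(\pl f)P(f,h)$. Here $P$ is a product of derivatives of $f$ and one derivative of $h$ (possibly of order zero), in which
\begin{itemize}
\item either all factors have order at most $k-1$,
\item or one factor has order $k$ and all others have order one.
\end{itemize}
In both cases, \ref{F1} and H\"older's inequality show that $P$ comes from a bounded multilinear map $H^k\times\dots\times H^k\to L^2(\Omega)$. The map $f\mapsto\alpha(\pl f)$ is smooth with values in $C^0(\Omega)$. This gives smoothness and the bound on $A_f$.

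Let $f_n\wto f$ within $\Imm^k$ and $h_n\wto h$. By~\ref{F1}, $\alpha(\pl f_n)$ and the first-order factors converge uniformly, and the factors of order at most $k-1$ converge in every $L^p$, $p<\infty$. A factor of order $k$ converges weakly in $L^2$. In both cases the term converges weakly in $L^2$ to the corresponding term of $A_fh$, which is~\ref{A}.

Finally, $\|h\circ\varphi\|_{f\circ\varphi}=\|h\|_f$ for smooth $f,h,\varphi$ by a change of variables. The general case follows by density and~\ref{F3}.
\end{proof}

\section{A Geometric Sobolev Embedding Theorem}\label{sec:sobolev}
In this section we prove~\eqref{eq:gradient}. We write $\Delta=\operatorname{Tr}^g\nabla^2$, so that $\Delta f=\cH$ is normal to the surface and $|\Delta u|\leq\sqrt2\,|\nabla^2u|$. Estimates similar to the next one, with the weight $|\cH|^4$, are derived from the Michael--Simon inequality in \cite[Lemma 2.8]{KS1} and~\cite[Section 4]{BMW}.

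\begin{theorem}[Uniform $L^\infty$-Estimate]\label{thm:sup}
For every smooth immersion $f$ and every smooth $\bR^d$-valued tensor field $u$ on $M$,
\[
\|u\|_{L^\infty(g)}^2\leq\int_M(1+|\cH|^2)|u|^2+|\nabla u|^2+|\nabla^2u|^2\,\vol .
\]
\end{theorem}

\begin{proof}
Fix $p\in M$ and translate $f$ so that $f(p)=0$. Split $f=f^\top+f^\perp$ into its tangential and normal parts, and put $r=r_\eps=(\eps^2+|f|^2)^{1/2}$ for $0<\eps\leq1$. Differentiating $r^2$ gives $r|\nabla r|=|f^\top|$ and $r\Delta r+|\nabla r|^2=2+f\cdot\cH$. Hence $|\nabla r|\leq1$ and
\begin{align}
\Delta r&\geq\frac1r-|\cH|,\label{eq:lapr}\\
\Delta\log r&=\frac{2-2|\nabla r|^2+f\cdot\cH}{r^2}
=\frac{2\eps^2}{r^4}+2\Bigl|\frac{f^\perp}{r^2}+\frac{\cH}4\Bigr|^2-\frac{|\cH|^2}8 .\label{eq:laplog}
\end{align}
Since $r_1\geq1$, the middle expression shows that $\Delta\log r_1\leq2+|\cH|$. The function $\psi=\log(r_1/r)$ therefore satisfies
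\begin{equation}\label{eq:psi}
\frac{2\eps^2}{r^4}\leq-\Delta\psi+2+|\cH|+\frac{|\cH|^2}8,
\qquad 0\leq\psi\leq\log\Bigl(1+\frac1r\Bigr)\leq\frac1{\sqrt r}.
\end{equation}
We integrate against $|u|^2$, omitting $\vol$ from the notation. From $\Delta|u|^2\geq-2|u||\Delta u|$ we get
\[
-\int_M|u|^2\Delta\psi=-\int_M\psi\,\Delta|u|^2\leq2\int_M\psi|u||\Delta u|\leq\int_M|\Delta u|^2+\int_M\frac{|u|^2}r,
\]
and from~\eqref{eq:lapr} and one more integration by parts,
\[
\int_M\frac{|u|^2}r\leq\int_M|u|^2\bigl(\Delta r+|\cH|\bigr)\leq\int_M2|u||\nabla u|+|\cH||u|^2 .
\]
Combining these with~\eqref{eq:psi} and Young's inequality yields
\[
\int_M\frac{2\eps^2|u|^2}{(\eps^2+|f|^2)^2}\leq4\int_M(1+|\cH|^2)|u|^2+|\nabla u|^2+|\nabla^2u|^2 .
\]
Choose coordinates $x$ centered at $p$ with $g_{ab}(p)=\delta_{ab}$, and substitute $x=\eps y$. Then $|f(\eps y)|/\eps\to|y|$ as $\eps\to0$. By Fatou's lemma, the lower limit of the left-hand side is at least
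\[
|u(p)|^2\int_{\bR^2}\frac{2\,dy}{(1+|y|^2)^2}=2\pi|u(p)|^2\geq4|u(p)|^2 .\qedhere
\]
\end{proof}

\begin{corollary}[Gradient Bound]\label{cor:gradient}
Inequality~\eqref{eq:gradient} holds for all $f\in\Imm^k$ and $h\in H^k$, with a constant that depends only on $k$.
\end{corollary}

\begin{proof}
Both sides are continuous in $(f,h)$, so we may assume that $f$ and $h$ are smooth. We bound the norms $a_j=\|\nabla^jh\|_{L^2(g)}$ by the usual convexity argument, cf.~\cite[Section 12]{Hamilton}. Integration by parts gives
\[
a_j^2=-\int_M g(\nabla^{j-1}h,\Delta\nabla^{j-1}h)\,\vol\leq\sqrt2\,a_{j-1}a_{j+1}.
\]
So $b_j=2^{j^2/4}a_j$ satisfies $b_j\leq(b_{j-1}b_{j+1})^{1/2}\leq\frac12(b_{j-1}+b_{j+1})$. It follows that $a_j\leq\max(b_0,b_k)\leq2^{k^2/4}\|h\|_f$ for $0\leq j\leq k$. Now apply Theorem~\ref{thm:sup} to $u=\nabla h$, and use $k\geq3$ and $|\cH|^2\leq1+|\cH|^4$.
\end{proof}

\section{Bounding the Immersion on Metric Balls}\label{sec:bounds}
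We next prove~\eqref{eq:tame} and use it to verify condition~\ref{B}.

\begin{lemma}[Tame Estimate]\label{lem:tame}
For every compact set $K\subset\cU$ there is a constant $C$ such that~\eqref{eq:tame} holds for all $h\in H^k$ and all $f\in\Imm^k$ whose Jacobian matrices take values in $K$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $K$, but not otherwise on $f$ or $h$. On each disc, the $g$-norms of tensors and the measure $\vol$ are uniformly comparable to their Euclidean counterparts, and $\pl f$ and all coefficients $\alpha(\pl f)$ are bounded.

Let $Z$ be one of the terms~\eqref{eq:terms} for $j=k$. Put $m=k-1$ and $\theta=i_0/m$, and note that $\theta<1$. Since $i_0+\dots+i_q=m$, H\"older's inequality applies with the exponents $2m/i_\nu$. Using~\ref{F2} for $v=\pl h$ and $v=\pl f$, and then Young's inequality, we find for every $\eta>0$
\begin{align*}
\|Z\|_{L^2(\Omega)}
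&\leq C\|\pl h\|_{L^\infty(\Omega)}^{1-\theta}\|h\|_{H^k}^\theta\prod_{\nu=1}^q\|f\|_{H^k}^{i_\nu/m}
=C\bigl(\|f\|_{H^k}\|\pl h\|_{L^\infty(\Omega)}\bigr)^{1-\theta}\|h\|_{H^k}^\theta\\
&\leq\eta\|h\|_{H^k}+C_\eta\|f\|_{H^k}\|\nabla h\|_{L^\infty(g)} .
\end{align*}
There are finitely many terms and discs. For small $\eta$ we therefore obtain
\[
\|h\|_{H^k}\leq\tfrac12\|h\|_{H^k}+C\bigl(\|h\|_{L^2(g)}+\|\nabla^kh\|_{L^2(g)}+\|f\|_{H^k}\|\nabla h\|_{L^\infty(g)}\bigr).
\]
Absorb the first term on the right and apply Corollary~\ref{cor:gradient}.
\end{proof}

\begin{theorem}[Uniform Bounds on Metric Balls]\label{thm:balls}
Let $B=\{f:\dist_G(f_0,f)<R\}$ be a metric ball in $\Imm^k$. Weak $H^k$-limits of sequences in $B$ are immersions, and there is $C>0$ such that
\begin{equation}\label{eq:equivalence}
C^{-1}\|h\|_{H^k}\leq\|h\|_f\leq C\|h\|_{H^k}\qquad\text{for all }f\in B,\ h\in H^k.
\end{equation}
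\end{theorem}

\begin{proof}
Join $f_0$ to $f\in B$ by a path $\gamma$ of length less than $R$. This path stays in $B$. For a nonzero $X\in TM$, the length of $X$ in the metric $g$ induced by $\gamma(t)$ is $|T\gamma.X|$. By Corollary~\ref{cor:gradient}, for almost every $t$,
\[
\bigl|\pl_t\log|T\gamma.X|\bigr|\leq\frac{|T\dot\gamma.X|}{|T\gamma.X|}\leq\|\nabla\dot\gamma\|_{L^\infty(g)}\leq C_k\|\dot\gamma\|_\gamma .
\]
Integration gives $e^{-C_kR}|Tf_0.X|\leq|Tf.X|\leq e^{C_kR}|Tf_0.X|$. Hence the Jacobian matrices of all $f\in B$ take values in one compact set $K\subset\cU$. By~\ref{F1} this property passes to weak limits, which are therefore immersions.

Lemma~\ref{lem:tame} now applies with one constant on all of $B$. Thus
\[
\pl_t\log\bigl(1+\|\gamma\|_{H^k}\bigr)\leq\frac{\|\dot\gamma\|_{H^k}}{1+\|\gamma\|_{H^k}}\leq C\|\dot\gamma\|_\gamma ,
\]
and $1+\|f\|_{H^k}\leq e^{CR}(1+\|f_0\|_{H^k})$. With this bound, the two inequalities in~\eqref{eq:equivalence} follow from Lemmas~\ref{lem:tame} and~\ref{lem:structure}, respectively.
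\end{proof}

\section{Completeness Properties of the Space of Surfaces}\label{sec:completeness}
\subsection{Parametrized Surfaces}
\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{m:a}--\ref{m:c}]
Lemma~\ref{lem:structure} and Theorem~\ref{thm:balls} verify the hypotheses of Theorem~\ref{thm:abstract} for $\cM=\Imm^k$ and $V=H^k$. This proves~\ref{m:a}, \ref{m:c}, and the case $l=k$ of~\ref{m:b}.

For $l>k$ we give the no-loss-no-gain argument of Ebin and Marsden~\cite{EM}, see also~\cite{BruverisReg}. Let $\gamma(t)=\Exp(t,f,h)$ be the geodesic in $\Imm^k$ with initial data $(f,h)$. As the solution map of a smooth differential equation, $\Exp$ is smooth on $\bR\times\Imm^k\times H^k$. Suppose that $f,h\in H^l$. Take any smooth vector fields $X_1,\dots,X_m$ on $M$ with $m\leq l-k$, and compose their flows to $\varphi_s=\mathrm{Fl}^{X_1}_{s_1}\circ\dots\circ\mathrm{Fl}^{X_m}_{s_m}$. By invariance,
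\[
\gamma(t)\circ\varphi_s=\Exp(t,f\circ\varphi_s,h\circ\varphi_s).
\]
The map $s\mapsto(f\circ\varphi_s,h\circ\varphi_s)\in H^k\times H^k$ is $C^m$ by~\ref{F3}. Differentiating gives, in the sense of distributions on $M$,
\[
X_m\cdots X_1\gamma(t)=\pl_{s_1}\cdots\pl_{s_m}\big|_{s=0}\Exp(t,f\circ\varphi_s,h\circ\varphi_s).
\]
By the chain rule, the right-hand side is a sum of derivatives of $\Exp$ at $(t,f,h)$, applied to vectors that do not depend on $t$. It is thus a smooth curve in $H^k$. As the vector fields were arbitrary, $\gamma:\bR\to H^l$ is smooth. This includes $l=\infty$.

Finally, a smooth curve in $\Imm^l$ is a geodesic there if it satisfies~\eqref{eq:geodesic} for all $v\in H^l$. By density this is the same as being a geodesic in $\Imm^k$. So $\gamma$ is the unique geodesic of $\Imm^l$ with the given initial data, and it is defined on $\bR$.
\end{proof}

\subsection{Unparametrized Surfaces}
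The passage to $\Shape^k$ needs one more consequence of~\eqref{eq:equivalence}.

\begin{lemma}[Compactness of Reparametrizations]\label{lem:reparam}
Let $f\in\Imm^k$ and $\varphi_n\in\Diff^k$ satisfy $\sup_n\dist_G(f,f\circ\varphi_n)<\infty$. Then a subsequence of $(\varphi_n)$ converges in $C^1$ to an element of $\Diff^k$.
\end{lemma}

\begin{proof}
By invariance, $\dist_G(f,f\circ\varphi_n^{-1})=\dist_G(f\circ\varphi_n,f)$. So all the immersions $f\circ\varphi_n^{\pm1}$ lie in one metric ball, and~\eqref{eq:equivalence} gives, for every $h\in H^k$,
\[
\|h\circ\varphi_n^{\pm1}\|_{H^k}\leq C\|h\circ\varphi_n^{\pm1}\|_{f\circ\varphi_n^{\pm1}}=C\|h\|_f .
\]
Embed $M$ smoothly in some $\bR^N$ and take $h=(x_i,0,\dots,0)$ for each coordinate function $x_i$. This shows that $\varphi_n$ and $\varphi_n^{-1}$ are bounded in $H^k(M,\bR^N)$. Along a subsequence both converge weakly in $H^k$, and in $C^1$ by~\ref{F1}. The limits map $M$ to $M$, are of class $H^k$, are inverse to each other, and preserve the orientation.
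\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{m:d}--\ref{m:f}]
\textbf{Optimal reparametrizations.} The shapes at finite distance from $[f_1]$ form an open and closed subset of $\Shape^k$, because their preimage is a union of components of $\Imm^k$. It thus suffices to treat the case $\delta=\dist([f_1],[f_2])<\infty$. After reparametrizing $f_2$ we may assume that $\dist_G(f_1,f_2)<\infty$.

Let $(\varphi_n)$ be a minimizing sequence in~\eqref{eq:quotient}. By the triangle inequality, Lemma~\ref{lem:reparam} applies with $f=f_2$. Along a subsequence, $\varphi_n\to\bar\varphi\in\Diff^k$, and hence $f_2\circ\varphi_n\to f_2\circ\bar\varphi$ uniformly. Apply Theorem~\ref{thm:abstract}\,\ref{compact} with $x_0=f_1$ and $x_n=f_2\circ\varphi_n$. The weak limit must be $f_2\circ\bar\varphi$, so $\dist_G(f_1,f_2\circ\bar\varphi)\leq\delta$. This proves~\ref{m:e}.

\noindent\textbf{Metric completeness.} The function $\dist$ is symmetric and obeys the triangle inequality, since the group acts by isometries. It separates points, because we have just shown that the infimum is attained whenever it is finite. From a Cauchy sequence in $\Shape^k$ extract a subsequence with $\dist([f_n],[f_{n+1}])<2^{-n}$. Choose the representatives one after another so that $\dist_G(f_n,f_{n+1})<2^{-n}$. They converge by~\ref{m:a}. Hence their classes converge, and so does the whole Cauchy sequence. This proves~\ref{m:d}.

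\noindent\textbf{Minimizing geodesics.} With $\delta$ and $\bar\varphi$ as above, let $\gamma:[0,1]\to\Imm^k$ be a minimizing geodesic from $f_1$ to $f_2\circ\bar\varphi$. Then $\dist([\gamma(s)],[\gamma(t)])\leq\delta|s-t|$. The end points of $[\gamma]$ are at distance $\delta$, so the triangle inequality forces equality for all $s,t$. This proves~\ref{m:f}.
\end{proof}

\begin{remark}[Smaller Weights]\label{rem:weights}
Theorem~\ref{thm:main} also holds for the metric
\[
\int_M|h|^2+|\cH|^2|\nabla h|^2+|\nabla^kh|^2\,\vol .
\]
In Lemma~\ref{lem:structure} one replaces the two weighted entries by $\cH\otimes\nabla h$. The weights are otherwise used only in Corollary~\ref{cor:gradient}, and $|\cH|^2$ is exactly the weight that Theorem~\ref{thm:sup} requires.
\end{remark}

\end{document}
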